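# A short proof of last-iterate convergence for mutant FTRL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Sakamoto and Iwasaki (UAI 2022) proved an exact dissipation identity for mutant Follow the Regularized Leader (M-FTRL) in two-player zero-sum games, with exponential convergence for the entropy regularizer. We prove this theorem, for all their regularizers and with the same rate, by a single four-step chain. The proof needs no auxiliary lemma, convex duality, computation of game values or Jensen's inequality. We also give short proofs of the other results of their paper, including the two facts it imports about stationary points.

## 1. The theorem

Let $A_1,A_2$ be disjoint finite action sets. Let $U$ be the payoff matrix of player 1, with entries in $[-u_{\max},u_{\max}]$; player 2 receives the negative. We regard a strategy profile as one vector

$$x\in X=\Delta(A_1)\times\Delta(A_2)\subset\mathbb R^{A_1\cup A_2},$$

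and write $X^\circ$ for the profiles with all coordinates positive. Sums without a range run over $A_1\cup A_2$. The expected payoffs of the pure actions form the vector $Mx$, where

$$M=\begin{pmatrix}0&U\\-U^{\mathsf T}&0\end{pmatrix}=-M^{\mathsf T}.$$

Player $i$ earns $v_i(x)=\sum_{a\in A_i}x_a(Mx)_a$.

Fix a mutation rate $\mu>0$ and a reference profile $c\in X^\circ$. The *replicator–mutator dynamics* is

$$\dot x_a=x_a\big((Mx)_a-v_i(x)\big)+\mu(c_a-x_a),\qquad a\in A_i. \tag{RMD}$$

On $X^\circ$ its right side equals $x_a(F_a(x)-v_i(x))$, where

$$F_a(x)=(Mx)_a+\mu\Big(\frac{c_a}{x_a}-1\Big).$$

Let $\psi$ be the sum of the two players' regularizers. We assume that $\psi$ is continuous and strictly convex on $X$, and continuously differentiable on $X^\circ$. This covers every regularizer allowed in [1], as well as the entropy $\sum x_a\ln x_a$. The Bregman divergence is

$$D_\psi(p,x)=\psi(p)-\psi(x)+\langle\nabla\psi(x),x-p\rangle .$$

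For the entropy it equals $\mathrm{KL}(p,x)=\sum p_a\ln(p_a/x_a)$.

An *M-FTRL trajectory* is a curve $x^t$ satisfying

$$x^t=\operatorname*{argmax}_{y\in X}\{\langle z^t,y\rangle-\psi(y)\},\qquad z^t=z^0+\int_0^tF(x^s)\,ds,$$

where $z^0$ is arbitrary. As in [1], the definition presupposes $x^t\in X^\circ$, since $F$ divides by the coordinates.

**Theorem 1** ([1, Theorem 5.2]). *Let $p\in X$ be a stationary point of (RMD). Then $p\in X^\circ$, and every M-FTRL trajectory satisfies*

$$\frac{d}{dt}D_\psi(p,x^t)=-\mu\sum c_a\left(\sqrt{\frac{x^t_a}{p_a}}-\sqrt{\frac{p_a}{x^t_a}}\right)^2. \tag{1}$$

*If $\psi$ is the entropy and $\xi=\min_a c_a/p_a$, then*

$$\frac{d}{dt}\mathrm{KL}(p,x^t)\le-\mu\xi\,\mathrm{KL}(p,x^t). \tag{2}$$

## 2. Previous work and what is new

The only proof of the full theorem that I know is the original one in [1]. It uses four lemmas (5.5, 5.6, C.1 and C.2) and quotes the theorem that the gradient of a convex conjugate is the maximizer. The discrete-time sequel [2] reuses Lemma 5.6 and the Jensen argument, and quotes Theorem 1 for the continuous dynamics.

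The later paper [3] treats mutation as a reverse-KL perturbation of a monotone game. Its general convergence lemma is in discrete time, and assumes that the perturbation is smooth and strongly convex relative to $\psi$ on the whole interior. This gives neither the identity (1) nor the constant $\xi$. For example, take $U=0$ and $c$ uniform on $n\ge3$ actions per player, so that $p=c$ and $\xi=1$. Comparing the Hessians $\operatorname{diag}(c_a/x_a^2)$ and $\operatorname{diag}(1/x_a)$ near $(\frac12,\frac12,0,\dots,0)$ shows that the relative convexity modulus is at most $2/n$.

**The contribution of this note is the proof in Section 3.** It replaces each of the three stages of the original argument.

| Stage | In [1] | Here |
|---|---|---|
| Differentiating $D_\psi$ | Pass to the conjugate $\psi^*$, quote its differentiability theorem, apply the chain rule | Compare the maximizers at two times |
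| Eliminating the game | Derive two identities for the values of crossed profiles (Lemmas 5.5 and 5.6), then cancel | Subtract $F(p)$ and use $\langle Md,d\rangle=0$ |
| Obtaining the rate | Pass to a $\chi^2$-divergence, then to $\ln(1+\chi^2)$, then apply Jensen for each player | Compare term by term using $\ln u\le u-1$ |

The content of Lemmas C.1 and C.2 is proved in passing, in a sentence each.

The individual devices are classical. The two-time comparison is the usual argument behind envelope theorems [4]. The derivative formula it yields is known for the Fenchel coupling of Mertikopoulos and Sandholm [5]. Subtracting the field at equilibrium is standard for monotone games [6, 7]. Treating mutation as a logarithmic payoff term goes back to Hofbauer [8].

Section 4 is not needed for Theorem 1. It recovers the remaining results of [1] without the two lemmas imported there from [9], and corrects one constant.

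## 3. Proof of Theorem 1

If $p_a=0$, the right side of (RMD) at $p$ would be $\mu c_a>0$. Hence $p\in X^\circ$. Put $V(t)=D_\psi(p,x^t)$, $x=x^t$ and $r_a=x_a/p_a$. We claim that

$$\begin{aligned}
V'(t)&\overset{\text{(a)}}=\langle F(x),x-p\rangle
\overset{\text{(b)}}=\langle F(x)-F(p),x-p\rangle\\
&\overset{\text{(c)}}=-\mu\sum c_a\,(r_a+r_a^{-1}-2)
\overset{\text{(d)}}\le-\mu\xi\sum p_a\,(r_a-1-\ln r_a).
\end{aligned}\tag{3}$$

The equalities give (1). The last sum is $\mathrm{KL}(p,x)$, because $\sum p_a(r_a-1)=\sum(x_a-p_a)=0$, so the inequality gives (2). It remains to justify the four steps.

**(a)** Since $x^t$ is an interior maximizer, $\langle\nabla\psi(x^t),x^t-p\rangle=\langle z^t,x^t-p\rangle$, and so

$$V(t)=\max_{y\in X}\{\psi(p)-\psi(y)+\langle z^t,y-p\rangle\},\quad\text{attained only at }y=x^t. \tag{4}$$

Testing the maximum at time $s$ with $x^t$, and the maximum at time $t$ with $x^s$, gives

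$$\langle z^s-z^t,\,x^t-p\rangle\;\le\;V(s)-V(t)\;\le\;\langle z^s-z^t,\,x^s-p\rangle .$$

Let $s\to t$. Then $z^s\to z^t$, so every limit point of $x^s$ in the compact set $X$ attains (4). Thus $x^s\to x^t$, and therefore $(z^s-z^t)/(s-t)\to F(x^t)$. After division by $s-t$, both outer terms tend to $\langle F(x^t),x^t-p\rangle$.

**(b)** Stationarity says that $F_a(p)=v_i(p)$ for all $a\in A_i$. So $F(p)$ is constant on each $A_i$, while $x-p$ sums to zero on each $A_i$.

**(c)** Skew-symmetry gives $\langle M(x-p),x-p\rangle=0$. The remaining terms are

$$\mu c_a\Big(\frac1{x_a}-\frac1{p_a}\Big)(x_a-p_a)=-\mu c_a(r_a+r_a^{-1}-2).$$

**(d)** We have $c_a\ge\xi p_a$ and

$$r+r^{-1}-2\;\ge\;r-1-\ln r\;\ge\;0\qquad(r>0).$$

The two displayed inequalities are $\ln u\le u-1$ at $u=1/r$ and at $u=r$. ∎

**Remark.** The game enters only in (c). The same proof therefore gives (1) and (2) for any number of players with $M$ skew-symmetric. It also gives (2) when $Mx$ is replaced by any continuous payoff field $q$ with $\langle q(x)-q(y),x-y\rangle\le0$, since (c) then holds with "$\le$".

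## 4. The remaining results of [1]

### 4.1 The entropy regularizer gives (RMD)

The mutation terms $\mu(c_b-x_b)$ sum to zero on $A_i$, so

$$v_i(x)=\sum_{b\in A_i}x_bF_b(x). \tag{5}$$

For the entropy, $x_a=e^{z_a}/\sum_{b\in A_i}e^{z_b}$. Taking the logarithmic derivative and using (5) gives $\dot x_a/x_a=F_a(x)-v_i(x)$. This is (RMD), as asserted in [1, Theorem 5.1].

### 4.2 Existence, uniqueness and convergence

In [1], existence of a stationary point is quoted from [9, Lemma 3.3]. For zero-sum games it follows from one minimization, with no fixed-point theorem. The function to minimize is the weighted logarithmic barrier of the game's linear program, familiar from interior-point methods [10].

**Proposition 2.** *(RMD) has exactly one stationary point $p\in X$. For every $\psi$ as above, every M-FTRL trajectory $(x^t)_{t\ge0}$ converges to $p$.*

*Proof. Existence.* By (5), it suffices to find $p\in X^\circ$ with $F(p)$ constant on each $A_i$. For $y\in\Delta(A_2)$ with positive coordinates and $\lambda>\max_a(Uy)_a$, let

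$$B(\lambda,y)=\lambda-\mu\sum_{a\in A_1}c_a\ln\big(\lambda-(Uy)_a\big)-\mu\sum_{b\in A_2}c_b\ln y_b .$$

On this domain $\lambda>-u_{\max}$ and $B\ge\lambda-\mu\ln(\lambda+u_{\max})$, so $B\to\infty$ as $\lambda\to\infty$. For bounded $\lambda$, every term is bounded below, and at least one tends to $+\infty$ at the boundary of the domain. Hence $B$ has a minimizer $(\lambda,y)$. Define

$$p_a=\frac{\mu c_a}{\lambda-(Uy)_a}\quad(a\in A_1),\qquad p_b=y_b\quad(b\in A_2).$$

The condition $\partial_\lambda B=0$ says that $\sum_{a\in A_1}p_a=1$, so $p\in X^\circ$. By construction, $F_a(p)=\lambda-\mu$ on $A_1$. Optimality in $y$ says that $\partial_{y_b}B=-F_b(p)-\mu$ is constant on $A_2$.

*Uniqueness.* Steps (b) and (c) hold for every $x\in X^\circ$. If $x$ is also stationary, then $F(x)$ is constant on each $A_i$, so $\langle F(x),x-p\rangle=0$. This forces every $r_a$ to equal $1$.

*Convergence.* Since $x^t_a\le1$, identity (1) gives

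$$V'(t)=-\mu\sum\frac{c_a}{p_a}\,\frac{(x^t_a-p_a)^2}{x^t_a}\le-\mu\xi\|x^t-p\|_2^2 .$$

As $V\ge0$, there are times $t_n\to\infty$ with $x^{t_n}\to p$. Then $V(t_n)\to0$ by continuity, and $V(t)\to0$ by monotonicity. The tangent inequality for $\psi$ at $x^t$, evaluated at $(p+x^t)/2$, gives

$$V(t)\ge\psi(p)+\psi(x^t)-2\psi\Big(\frac{p+x^t}{2}\Big).$$

As a function of $x^t$, the right side is continuous on the compact set $X$ and positive except at $p$. Hence $x^t\to p$. ∎

### 4.3 Rate and exploitability

The exploitability of a profile is $\operatorname{exploit}(x)=\max_{y\in X}\langle y,Mx\rangle$. We use Pinsker's inequality [11, Lemma 11.6.1]: probability vectors $P,Q$ satisfy

$$\|P-Q\|_1^2\le2\sum P_a\ln(P_a/Q_a).$$

**Corollary 3** (cf. [1, Corollary 5.3 and Theorem 5.4]). *For the entropy regularizer,*

$$\mathrm{KL}(p,x^t)\le e^{-\mu\xi t}\,\mathrm{KL}(p,x^0)$$

*and*

$$\operatorname{exploit}(x^t)\le2\mu(1-\xi)+2u_{\max}\sqrt{\mathrm{KL}(p,x^0)}\;e^{-\mu\xi t/2}.$$

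*Proof.* By (2), $e^{\mu\xi t}\mathrm{KL}(p,x^t)$ is nonincreasing, which is the first bound.

For $y\in X$, the relation $\langle F(p),y-p\rangle=0$ from (b) reads

$$\langle y,Mp\rangle=2\mu-\mu\sum y_a\frac{c_a}{p_a}\le2\mu(1-\xi).$$

The entries of $My$ are at most $u_{\max}$ in absolute value. Pinsker's inequality for the probability vectors $p/2$ and $x^t/2$ therefore gives

$$\langle y,M(x^t-p)\rangle=\langle My,p-x^t\rangle\le u_{\max}\|x^t-p\|_1\le2u_{\max}\sqrt{\mathrm{KL}(p,x^t)}.$$

Add the two estimates and apply the first bound. ∎

**On the constant.** Theorem 5.4 of [1] has $2\mu$ as its first term and an extra factor $\sqrt{\ln2}$ in its second. That factor comes from the form of Pinsker's inequality in which KL is measured in bits. With KL read in bits, Corollary 3 implies the printed bound. With natural logarithms the factor must be dropped, as it is in the discrete-time bound of [2]. In fact, the coefficient $2$ of $u_{\max}\sqrt{\mathrm{KL}(p,x^0)}$ cannot be lowered.

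To see this, give each player the actions $\pm1$, and for small $\delta>0$ take

$$U_{ab}=(a-\delta)(b-\delta),\qquad c_{\pm1}=\frac{1\pm\delta}{2},\qquad\mu=\delta^2,\qquad z^0=0.$$

Then $Mc=0$, so $p=c$, and $x^0$ is uniform. Direct calculation gives

$$\operatorname{exploit}(x^0)=2\delta,\qquad u_{\max}=(1+\delta)^2,\qquad\mathrm{KL}(p,x^0)=\delta^2+O(\delta^4).$$

A bound $\operatorname{exploit}(x^0)\le2\mu+Cu_{\max}\sqrt{\mathrm{KL}(p,x^0)}$ thus requires $2\delta\le C\delta+O(\delta^2)$. Letting $\delta\to0$ gives $C\ge2$.
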